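# Classical simulation of qubit stabilizer communication when errors and interaction are allowed

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stabilizer state of $n$ qubits has a classical description of about $n^2/2$ bits. We ask how much of it must be communicated to imitate a stabilizer measurement chosen by a distant party, when the imitation need only be weakly correlated with the truth. For a random state and a random measurement, we show that the best linear cross-entropy score attainable with one message of $m\le n^2/2$ bits is $2^{-n+\sqrt{2m}+O(\sqrt n)}$. Hence any inverse-polynomial score requires asymptotically the whole description. We also show that unlimited interaction saves at most a factor of two in the leading term. As an application, stabilizer communication through independent Pauli noise costs $\Theta(n^2)$ bits to simulate unless the noise is entanglement breaking, in which case $n$ bits suffice. The proofs rest on a dimension-free moment inequality for random stabilizer states, which holds for qubits and fails in odd dimensions.

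## 1. Introduction and motivation

In this paper, we study how much classical communication is needed to replace a quantum message that is prepared and measured with Clifford operations. We determine the trade-off between communication and accuracy for a single classical message, and we bound what can be gained from a conversation. We begin with the known results. All logarithms are to base 2.

### 1.1. Review of the cost of simulating stabilizer operations

The Gottesman–Knill simulation stores an $n$-qubit stabilizer state in $O(n^2)$ bits [Aaronson and Gottesman (2004)], and an optimal encoding uses $n^2/2+O(n)$ bits. For systems of odd local dimension, one can instead store a sample from the discrete Wigner function, which takes only $O(n)$ bits [Gross (2006), Veitch et al. (2012)].

How far the qubit theory can be compressed was discussed by Harrigan, Rudolph and Aaronson (2007). Karanjai, Wallman and Bartlett (2018) used contextuality to give a bound of about $n(n-1)/2$ bits for simulating sequences of Pauli measurements. They assume that the simulator never reports an impossible event, and they mention small errors as a possible extension.

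Two recent papers are closest to our work. Anselm et al. (2026) obtained a quadratic one-way communication advantage using only stabilizer messages and Clifford measurements, which settles the order of magnitude in that model. Kretschmer et al. (2025) introduced the distributed cross-entropy task that we use, and proved exponential one-way lower bounds when the state is Haar random. To our knowledge, three questions about stabilizer messages have remained open: the leading constant when errors are allowed, the dependence on the accuracy, and whether the quadratic advantage holds against interactive protocols.

### 1.2. Examples in which exact simulation is too much to ask

**Example 1 (A noisy quantum memory).** A device prepares a stabilizer state, stores it, and later measures it in a basis that was unknown at preparation time. If each qubit suffers an error with probability $0.1$, then the signal has order $0.9^n$. A classical device only has to match this signal, so a lower bound for constant accuracy does not apply.

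**Example 2 (Hidden variables).** A hidden variable $\lambda$ is drawn from a distribution depending on the prepared state, and each measurement responds to $\lambda$. We would like to know how much information $\lambda$ must carry about the state, even if it is continuous and reproduces the quantum statistics only roughly.

### 1.3. A model communication task

Both examples lead to the following task:

(a1) Alice receives a uniformly random $n$-qubit stabilizer state $\psi$;

(a2) Bob independently receives a uniformly random stabilizer basis;

(a3) using unlimited shared randomness and computation, they exchange at most $m$ bits;

(a4) Bob outputs an element $\phi$ of his basis.

The inputs are classical descriptions. A protocol is *one-way* if only Alice speaks. Its *score* is $F=E[2^n|\langle\psi|\phi\rangle|^2]-1$. A random guess scores 0, and sending $\psi$ in $n$ qubits scores almost 1.

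### 1.4. Difficulties posed by errors and interaction

A proof of contextuality exhibits a few constraints that cannot all hold. A simulator with a small score may violate nearly half of the constraints, so one contradiction does not obstruct it. At the same time, any proof must distinguish qubits from odd-dimensional systems.

Interaction adds a second difficulty. If the players know one Pauli operator that is definite in both inputs, together with its value in $\psi$, then they obtain a constant score. This information takes only $O(n)$ bits to write down. Thus some large sets of inputs are easy, and we must show that a protocol rarely reaches them.

We address the first difficulty with a moment inequality and the second by following posterior probabilities through the protocol. Section 2 gives the inequality and the one-way result; Section 3 treats interaction; Section 4 returns to the examples; Section 5 concludes. The longer proofs are in the Appendices.

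## 2. One-way simulation of stabilizer messages

In this section, we fix notation, state the moment inequality and use it to determine the best one-way score.

### 2.1. Review of the stabilizer formalism

Let $d=2^n$ and let $V=\mathbb F_2^{2n}$ carry the standard symplectic form. For $w=(c,z)\in V$, let $P_w=i^{c\cdot z}X^cZ^z$ be the Hermitian Pauli operator, with $c\cdot z$ computed in the integers. Let $\mathcal L$ be the set of Lagrangian subspaces of $V$ and $\mathcal S$ the set of pure stabilizer states, regarded as projectors. For a state $\sigma$, write $\hat\sigma(w)=\operatorname{tr}(P_w\sigma)$. Then
$$
d\operatorname{tr}(\psi\sigma)-1=\sum_{w\ne0}\hat\psi(w)\hat\sigma(w).\tag{1}
$$
We use the following standard facts.

(s1) For $\psi\in\mathcal S$, the function $\hat\psi$ equals $\pm1$ on a Lagrangian $L_\psi$ and vanishes elsewhere. The $d$ states with a given Lagrangian $L$ form an orthonormal basis $\mathcal S_L$. If $\dim(L_\psi\cap L)=k$, then $d\operatorname{tr}(\psi\phi)=2^k$ for a fraction $2^{-k}$ of the $\phi\in\mathcal S_L$, and it is zero for the others.

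(s2) We have $|\mathcal L|=\prod_{j=1}^n(2^j+1)$. A uniform $L$ contains a given $w\neq0$ with probability $1/(d+1)$. Conditional on containing an isotropic subspace of dimension $r$, it contains a given vector outside that subspace with probability at most $2^r/d$.

(s3) A uniform $L$ meets a fixed Lagrangian in dimension $k$ with probability
$$
\pi_k=\binom nk_2\frac{2^{(n-k)(n-k+1)/2}}{|\mathcal L|}\ \ge\ 0.4\cdot2^{-k(k+1)/2},
$$
where $\binom nk_2\ge 2^{k(n-k)}$ is the Gaussian binomial coefficient.

We identify Bob's input with $L\in\mathcal L$.

**Proposition 1.** *If Bob measures a state $\sigma$ in the basis $\mathcal S_L$, where $\sigma$ does not depend on $L$, then the score conditional on $(\psi,\sigma)$ is $(d\operatorname{tr}(\psi\sigma)-1)/(d+1)$.*

*Proof.* Given $L$, the mean of $\hat\phi(w)$ is $\hat\sigma(w)1\{w\in L\}$. Apply (s2) and (1). □

### 2.2. A moment inequality for random stabilizer states

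For $b:V\to\mathbb R$, define
$$
X_b(\psi)=\sum_w b(w)\hat\psi(w),\qquad \|b\|_*=\max\{d^{-1/2}\|b\|_2,\ \|b\|_\infty\},
$$
where norms on $V$ use counting measure. If $B=d^{-1}\sum_wb(w)P_w$, then $X_b(\psi)=d\operatorname{tr}(\psi B)$ and $d^{-1/2}\|b\|_2$ is the Hilbert–Schmidt norm of $B$.

**Theorem 2.** *For uniform $\psi\in\mathcal S$, every $b$ and every even $t\ge2$,*
$$
E[X_b(\psi)^t]\le2^{t(t-1)/2}\|b\|_*^t.\tag{2}
$$

*Proof.* See Appendices A and B. □

Three comments help to interpret the theorem.

- The exponent $t^2/2$ is sharp. If $b=\hat\sigma$ for a stabilizer state $\sigma$, then $\|b\|_*=1$. By (s1) and (s3), the moment is at least $0.4\cdot2^{(t-1)(t-2)/2}$ for $t\le n+1$. Helsen and Walter (2023) studied this growth for stabilizer projectors.

- The Hilbert–Schmidt norm alone is not enough. If $b$ is the indicator of one nonzero vector, then every even moment equals $1/(d+1)$.

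- The analogous statement is false in odd prime dimension. If $B$ is a phase-point operator, then $\|b\|_*=\sqrt d$, while the $t$th moment is $d^{t-1}$.

We apply the theorem to distributions conditioned on a limited amount of communication.

**Definition 3.** A distribution $\mu$ on $\mathcal S$ has *deficiency at most* $\Gamma$ if $\mu(\psi)\le2^\Gamma/|\mathcal S|$ for all $\psi$. We write $\kappa(\Gamma)=2^{\sqrt{2\Gamma}+1/2}$.

**Lemma 4.** *Let $\mu$ have deficiency at most $\Gamma$ and put $\kappa=\kappa(\Gamma)$. For $w\ne0$, let $a(w)=E_\mu\hat\psi(w)$ and $p(w)=P_\mu(w\in L_\psi)$.*

*(i) If $|a|\le\theta$ on a set $G\subseteq V\setminus\{0\}$, then $\sum_{w\in G}a(w)^2\le\max\{\kappa^2/d,\kappa\theta\}$.*

*(ii) We have $\sum_{w\ne0}p(w)1\{p(w)>2\kappa/d\}\le2\kappa$.*

*Proof.* See Appendix C. □

### 2.3. The trade-off between communication and score

Let $F^\to(n,m)$ be the largest score of a one-way protocol with $m$ bits.

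**Theorem 5.** *For $5\le m\le n^2/2$,*
$$
2^{-n+\sqrt{2m}-5}\le F^\to(n,m)\le2^{-n+\sqrt{2m}+\sqrt{2n}+1}.\tag{3}
$$
*The upper bound holds for every $m\ge0$.*

*Proof.* See Appendix C. □

As in Kretschmer et al. (2025), we bound the score by a maximum of $2^m$ linear functions of $\psi$, and we attain it with a random codebook. Theorem 2 enters twice. It first limits the size of the linear function that any answering rule of Bob can produce. It then limits Alice's gain from choosing among $2^m$ such rules.

## 3. Simulation with interaction

We now allow any number of rounds. Let $F^\leftrightarrow(n,m)$ be the largest score with at most $m$ bits in total.

**Theorem 6.** *With $M=m+3n+1$,*
$$
F^\leftrightarrow(n,m)\le17M^2\,2^{-n+2\sqrt M}.\tag{4}
$$

*Proof.* See Appendix D. □

The idea is to call a Pauli operator heavy when the conversation has made it unusually likely to belong to one player's Lagrangian. Lemma 4(i) controls the operators that are not heavy at the end. For the others, we look at the first moment at which they become heavy. Only one player has just spoken, so the other player's posterior probability is still small, and Lemma 4(ii) applies.

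**Corollary 7.** *Suppose that $0<F_n\le1/2$ and $\log(1/F_n)=\alpha n+o(n)$, where $0\le\alpha<1$. The least one-way communication that attains score $F_n$ is*
$$
\Bigl(\frac{(1-\alpha)^2}{2}+o(1)\Bigr)n^2 .
$$
*Every interactive protocol attaining this score uses at least $((1-\alpha)^2/4-o(1))n^2$ bits.*

*Proof.* The lower bounds follow by solving (3) and (4) for $m$. For the upper bound, use (3) with $m=\lceil(n+\log F_n+5)^2/2\rceil$. If this exceeds $n^2/2$, Alice instead describes $\psi$ in $n^2/2+O(n)$ bits. This scores $(d-1)/(d+1)$ by Proposition 1. □

## 4. Application to noisy messages and hidden variables

We say that a protocol simulates an experiment *with error* $\varepsilon$ if, for each input $(\psi,L)$, the two output distributions are within total variation distance $\varepsilon$.

### 4.1. The noiseless experiment

**Corollary 8.** *For fixed $0\le\varepsilon<1/2$, simulating the measurement of $\psi$ in $\mathcal S_L$ with error $\varepsilon$ has one-way cost $n^2/2+O(n^{3/2})$ and interactive cost at least $n^2/4-O(n\log n)$.*

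*Proof.* By (s1), an input with intersection dimension $k\ge1$ has expected score at least $2^k(1-\varepsilon)-1\geq 1-2\varepsilon$. An input with $k=0$ has score zero. Thus $F\ge\pi_1(1-2\varepsilon)\ge(1-2\varepsilon)/5$, and (3) and (4) apply. Describing $\psi$ gives the upper bound. □

Table 1 evaluates the one-way bound $m\ge(n-\sqrt{2n}-1+\log F)^2/2$ at several sizes.

*Table 1. One-way lower bounds, in bits, compared with a full description*

| Qubits | $F=1/2$ | $F=2^{-10}$ | Full description |
|---:|---:|---:|---:|
| 50 | 722 | 421 | 1,327 |
| 200 | 15,842 | 14,281 | 20,302 |
| 800 | 287,282 | 280,501 | 321,202 |

### 4.2. Independent Pauli noise

We return to Example 1. Suppose that each qubit passes independently through a fixed channel that applies $I,X,Y,Z$ with given probabilities. Let $q$ be the largest of the four. The channel is entanglement breaking exactly when $q\le1/2$ [Ruskai (2003)].

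**Corollary 9.** *If $q\le1/2$, the noisy experiment has an exact one-way simulation with $n$ bits. If $q>1/2$, every simulation with error at most $q^n/20$ uses at least*
$$
\Bigl(\frac{(\log 2q)^2}{2}-o(1)\Bigr)n^2
$$
*bits if it is one-way, and at least half as many if it is interactive.*

*Proof.* If $q\le1/2$, the error distribution is a mixture of uniform distributions on pairs $\{P,P'\}$ of distinct Pauli operators. The players choose a pair for each qubit with shared randomness. The channel for a pair is a measurement in the eigenbasis of $PP'$, followed by $P$. Alice samples the $n$ outcomes jointly and sends them. Bob then knows the resulting product state and samples his answer.

Now let $q>1/2$. Pauli operators permute each stabilizer basis, so Bob can relabel his answers to make $I$ the most likely error. By (s2), the mean fidelity of the received state is $q^n+(1-q^n)/(d+1)$. Proposition 1 gives the score
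$$
\frac{d^2q^n-1}{(d+1)^2}\ge\frac{q^n}{5}.
$$
An error of $\varepsilon$ changes the score by at most $\varepsilon E|L_\psi\cap L|\le2\varepsilon$. The simulation therefore scores at least $q^n/10$. Apply Corollary 7 with $\alpha=\log(1/q)$. □

The same lower bounds hold for any protocol that merely matches the score of the noisy device. In Example 1, a single message must have about $0.36n^2$ bits for large $n$.

### 4.3. Information carried by a hidden variable

In Example 2, the pair $(\psi,\lambda)$ is independent of $L$, and Bob's answer is generated from $(\lambda,L)$. Let $I(\psi;\lambda)$ denote mutual information.

**Corollary 10.** *A hidden variable model with score $F\ge0$ satisfies $I(\psi;\lambda)\ge Fn^2/2-O(n^{3/2})$.*

*Proof.* See Appendix C. □

Thus, in an exact model, $\lambda$ carries all but a vanishing fraction of the entropy of $\psi$. For fixed $F\in(0,1)$, the leading term is attained by revealing $\psi$ with probability $F(d+1)/(d-1)$ and otherwise revealing nothing.

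## 5. Conclusion

We have determined, to leading order, the one-way communication needed to reach a given cross-entropy score with stabilizer states and measurements. Essentially the full description is needed unless the score is exponentially small. The cost remains quadratic under interaction, and under every Pauli channel that is not entanglement breaking.

Our results have two limitations. For interactive protocols, we have only located the leading constant between $1/4$ and $1/2$, and we do not know whether interaction helps. For noisy messages, we have determined the one-way cost of matching the score, but the cost of reproducing the entire output distribution is determined only up to a constant factor.

## Appendix A: A discrete Brascamp–Lieb inequality

The following lemma is known; see Bennett et al. (2010) and, for finite fields, Bennett and Jeong (2022). We include the standard critical-subspace proof, in the entropy form of Carlen and Cordero-Erausquin (2009).

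**Lemma 11.** *Let $\ell_j:U\to U_j$ be finitely many linear maps between finite-dimensional spaces over $\mathbb F_2$. Suppose that $2\dim W\le\sum_j\dim\ell_jW$ for every subspace $W\subseteq U$. Then, for nonnegative functions $g_j$ on $U_j^n$,*
$$
\sum_{v\in U^n}\prod_jg_j(\ell_jv)\le\prod_j\|g_j\|_2,
$$
*where $\ell_j$ acts on each of the $n$ components.*

*Proof.* Call $s=(s_j)\ge0$ feasible if $\dim W\le\sum_js_j\dim\ell_jW$ for all $W$. We claim that, for feasible $s$ and any random $v\in U$,
$$
H(v)\le\sum_js_jH(\ell_jv).\tag{5}
$$
We use induction on $\dim U$, the case $U=0$ being trivial. Every feasible $s$ dominates a convex combination of vertices of the feasible polyhedron, so we may assume that $s$ is a vertex.

Suppose that the constraint for a proper nonzero $W$ is tight. Then $s$ is feasible both for the restrictions to $W$ and for the induced maps $U/W\to U_j/\ell_jW$. By induction,
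$$
\begin{aligned}
H(v)&=H(v+W)+H(v\mid v+W)\\
&\le\sum_js_j\{H(\ell_jv+\ell_jW)+H(\ell_jv\mid v+W)\}\le\sum_js_jH(\ell_jv).
\end{aligned}
$$
Otherwise, the only nontrivial constraints that can be tight are the one for $U$ and those of the form $s_j\ge0$. A vertex then has exactly one nonzero coordinate $s_j$. Feasibility forces $\ell_j$ to be injective and $s_j\ge1$, so (5) again holds.

The chain rule over the $n$ components extends (5) to $v\in U^n$. Let $Z>0$ be the sum in the lemma, and give $v$ the distribution $Z^{-1}\prod_jg_j(\ell_jv)$. Taking $s_j=1/2$ and using Jensen's inequality,
$$
\log Z\le\tfrac12\sum_j\{H(\ell_jv)+E\log g_j(\ell_jv)^2\}\le\sum_j\log\|g_j\|_2.\qquad\square
$$

## Appendix B: Proof of Theorem 2

We use two published results.

The first is the moment formula of Gross, Nezami and Walter (2021). Let $\Sigma_t$ consist of the $t$-dimensional subspaces $T\subset\mathbb F_2^t\oplus\mathbb F_2^t$ that contain the all-ones vector and satisfy $|x|\equiv|y|\pmod4$ for all $(x,y)\in T$. Here $|\cdot|$ is Hamming weight. Put $R(T)=(\sum_{(x,y)\in T}|x\rangle\langle y|)^{\otimes n}$. Then, for $n,t\ge1$,
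$$
E[\psi^{\otimes t}]=\frac{\sum_{T\in\Sigma_t}R(T)}{d\prod_{k=0}^{t-2}(d+2^k)},\qquad|\Sigma_t|=\prod_{k=0}^{t-2}(2^k+1).\tag{6}
$$

The second is the base packing theorem of Edmonds (1965). A matroid on $D$ with rank function $\rho$ has two disjoint bases if and only if $|J|\ge2\{\rho(D)-\rho(D\setminus J)\}$ for every $J\subseteq D$.

Let $B=d^{-1}\sum_wb(w)P_w$. The denominator in (6) is at least $d^t$, and $|\Sigma_t|\le2^{t(t-1)/2}$. It therefore suffices to prove, for each $T\in\Sigma_t$, that
$$
|\operatorname{tr}(R(T)B^{\otimes t})|\le\|b\|_*^t.\tag{7}
$$
Polarizing the condition modulo 4 shows that $T$ is self-orthogonal for the dot product. Since its dimension is $t$, we have $T=T^\perp$. We refer to the pair of coordinates $(x_j,y_j)$ as *site* $j$.

We first divide the sites into two groups. Let $c_j=x_j+y_j$, viewed as a linear functional on $T$, and let $\rho(J)$ be the rank of $\{c_j:j\in J\}$. Define
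$$
N(J)=\{(u,u)\in T:\operatorname{supp}u\subseteq J\}.
$$
Because $T=T^\perp$, a vector $(u,u)$ belongs to $T$ exactly when $\sum_ju_jc_j=0$. Hence
$$
\dim N(J)=|J|-\rho(J).\tag{8}
$$
Choose $D\subseteq\{1,\dots,t\}$ to maximize $|D|-2\rho(D)$. Comparison with $D\setminus J$ and $D\cup J$ gives
$$
|J|\ge2\{\rho(D)-\rho(D\setminus J)\}\qquad(J\subseteq D),\tag{9}
$$
$$
|J|\le2\{\rho(D\cup J)-\rho(D)\}\qquad(J\cap D=\varnothing).\tag{10}
$$
Let $T_0=\{v\in T:c_j(v)=0\text{ for }j\in D\}$, and let $U$ be its projection to the sites outside $D$. The kernel of this projection is $N(D)$.

**Lemma 12.** *The coordinate maps $\ell_j=(x_j,y_j)$, $j\notin D$, satisfy the hypothesis of Lemma 11 on $U$.*

*Proof.* On $T_0$, each site in $D$ takes values in $\{00,11\}$ and contributes zero to every dot product. Thus $U$ is self-orthogonal.

Fix a subspace $W\subseteq U$ and let $J=\{j\notin D:\ell_jW=\{00,11\}\}$. Let $W'$ be obtained from $W$ by deleting the sites in $J$. For the same reason, $W'$ is self-orthogonal. At each remaining site, $\ell_jW$ is one of $\{00\}$, $\{00,10\}$, $\{00,01\}$ and $\mathbb F_2^2$. The dot product is nondegenerate on each of these spaces, and hence on their direct sum. Therefore,
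$$
2\dim W'\le\sum_{j\notin D\cup J}\dim\ell_jW.
$$
The kernel of $W\to W'$ lies in the image of $N(D\cup J)$ in $U$. By (8) and (10), its dimension is at most
$$
|J|-\rho(D\cup J)+\rho(D)\le|J|/2.
$$
Since $\dim\ell_jW=1$ for $j\in J$, the two bounds together prove the lemma. □

**Remark 13.** This is where characteristic 2 matters. Over an odd field, the form at a site is $xx'-yy'$, which has two isotropic lines, $x=y$ and $x=-y$. The second line supports the phase-point operators. Over $\mathbb F_2$, the two lines coincide.

We now prove (7). Put $r=\rho(D)$ and $h=d^{-1/2}\|b\|_2$. The function $f(x,y)=\langle y|B|x\rangle$ on $\mathbb F_2^n\times\mathbb F_2^n$ satisfies $\|f\|_2=h$ and
$$
f(x,x+c)=d^{-1}\sum_z i^{c\cdot z}b(c,z)(-1)^{z\cdot x}.\tag{11}
$$
Moreover,
$$
\operatorname{tr}(R(T)B^{\otimes t})=\sum_{v\in T^n}\prod_{j=1}^tf(x_j,y_j),
$$
where now $x_j,y_j\in\mathbb F_2^n$.

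Let $C=\{(c_j(v))_{j\in D}:v\in T\}\subseteq\mathbb F_2^D$. This code has dimension $r$, and $N(D)=\{(u,u):u\in C^\perp\}$. Substituting (11) at the sites in $D$ expresses the trace as
$$
d^{-|D|}\sum_{c\in C^n}\ \sum_{z\in(\mathbb F_2^D)^n}S(c,z)\prod_{j\in D}i^{c_j\cdot z_j}b(c_j,z_j),
$$
where
$$
S(c,z)=\sum_{\substack{v\in T^n\\ x_j+y_j=c_j\ (j\in D)}}(-1)^{\sum_{j\in D}z_j\cdot x_j}\prod_{j\notin D}f(x_j,y_j).
$$

The last sum runs over a coset of $T_0^n$. Translation by $N(D)^n$ changes only its sign factor, so $S(c,z)=0$ unless $z\in C^n$. Projection to the sites outside $D$ maps this coset onto a coset of $U^n$, with fibers of size $d^{|D|-r}$. Lemmas 11 and 12, applied to translates of $|f|$, give
$$
|S(c,z)|\le d^{|D|-r}h^{t-|D|}.
$$
Writing $w_j=(c_j,z_j)$, we obtain
$$
|\operatorname{tr}(R(T)B^{\otimes t})|\le d^{-r}h^{t-|D|}\sum_{w\in C^{2n}}\prod_{j\in D}|b(w_j)|.\tag{12}
$$

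By (9) and the base packing theorem, $D$ contains disjoint bases $D_1$ and $D_2$. Projection to either basis is a bijection from $C^{2n}$ to $V^r$. Bound the factors outside $D_1\cup D_2$ by $\|b\|_\infty$, and apply Cauchy–Schwarz to the products over $D_1$ and $D_2$. The sum in (12) is then at most $\|b\|_\infty^{|D|-2r}\|b\|_2^{2r}$. Consequently,
$$
|\operatorname{tr}(R(T)B^{\otimes t})|\le h^{t-|D|+2r}\|b\|_\infty^{|D|-2r}\le\|b\|_*^t.
$$
This proves (7) and Theorem 2. □

## Appendix C: Proofs for one-way simulation

For $\Gamma\ge0$, let $t(\Gamma)$ be the smallest even integer greater than $\sqrt{2\Gamma}$. With $t=t(\Gamma)$,
$$
2^{\Gamma/t+(t-1)/2}\le\kappa(\Gamma).\tag{13}
$$

*Proof of Lemma 4.* Take $t=t(\Gamma)$. Jensen's inequality, the deficiency bound, (2) and (13) give
$$
E_\mu X_b\le(2^\Gamma E X_b^t)^{1/t}\le\kappa\|b\|_*.
$$
For $b=a1_G$, this reads $\|b\|_2^2\le\kappa\max\{d^{-1/2}\|b\|_2,\theta\}$, which proves (i).

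For (ii), let $G=\{w\ne0:p(w)>2\kappa/d\}$. For uniform $L$,
$$
E|L\cap G|^t=\sum_{w_1,\dots,w_t\in G}P(w_1,\dots,w_t\in L).
$$
Condition on $w_1,\dots,w_i\in L$. Their span has at most $2^i$ elements. By (s2), each other vector lies in $L$ with probability at most $2^i/d$. Summing over one vector at a time gives
$$
E|L\cap G|^t\le2^{t(t-1)/2}(1+|G|/d)^t.
$$
The same change of measure now yields
$$
\sum_{w\in G}p(w)\le\kappa(1+|G|/d)\le\kappa+\tfrac12\sum_{w\in G}p(w).\qquad\square
$$

*Proof of Theorem 5.* Consider any rule, possibly randomized, that maps $L$ to an answer $\phi\in\mathcal S_L$. For uniform $L$, the distribution of $\phi$ has deficiency at most $n$. Set $b(w)=E\hat\phi(w)$ for $w\ne0$ and $b(0)=0$. By (s2), $\|b\|_\infty\le1/(d+1)$. Lemma 4(i) gives $\|b\|_2^2\le\kappa(n)^2/d$, and hence
$$
\|b\|_*\le\kappa(n)/d.\tag{14}
$$
By (1), the rule has expected score $X_b(\psi)$ against a fixed $\psi$.

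For the upper bound in (3), we may fix all randomness of the protocol. Its messages define at most $2^m$ rules, with functions $b_i$. Taking $t=t(m)$, we have
$$
F\le E\max_iX_{b_i}(\psi)\le\Bigl(\sum_iE X_{b_i}^t\Bigr)^{1/t}\le\frac{\kappa(m)\kappa(n)}d,
$$
by (2), (13) and (14). This is the required bound.

For the lower bound, let $j$ be the largest integer with $j(j+3)/2+3\le m$. Then $1\le j\le n$ and $j>\sqrt{2m}-3$. The players share $2^m$ independent uniform stabilizer states. Alice sends the index of a state $\sigma$ that maximizes $\operatorname{tr}(\psi\sigma)$, and Bob samples a measurement of $\sigma$.

By (s1) and (s3), each listed state has $d\operatorname{tr}(\psi\sigma)=2^j$ with probability at least $0.4\cdot2^{-j(j+3)/2}$. The list contains such a state with probability at least $1-e^{-3.2}>0.95$. Proposition 1 gives
$$
F\ge\frac{0.95\cdot2^j-1}{d+1}\ge2^{j-n-2}\ge2^{-n+\sqrt{2m}-5}.\qquad\square
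$$

*Proof of Corollary 10.* Each value of $\lambda$ defines a rule whose function $b_\lambda$ satisfies (14). Let $Y=X_{b_\lambda}(\psi)$. Under the joint distribution $P$ of $(\psi,\lambda)$, we have $E Y=F$. Also $Y\le1$, because $\|b_\lambda\|_\infty\le1/(d+1)$. Hence $P(Y\ge1/n)\ge F-1/n$.

Let $Q$ be the product of the marginal distributions. For $n\geq2$ and $t=2\lfloor n/2\rfloor$, Theorem 2 and Markov's inequality give
$$
Q(Y\ge1/n)\le\{n2^{(t-1)/2}\kappa(n)/d\}^t=2^{-n^2/2+O(n^{3/2})}.
$$
Data processing for relative entropy gives $I(\psi;\lambda)\ge P(A)\log(1/Q(A))-1$ for any event $A$. Taking $A=\{Y\ge1/n\}$ completes the proof. □

## Appendix D: Proof of Theorem 6

We may assume that the protocol is deterministic, so that it is a binary tree of depth at most $m$. We discard nodes that are never reached. The inputs reaching a node $u$ form a rectangle $A_u\times B_u\subseteq\mathcal S\times\mathcal L$. Let $\alpha_u$ and $\beta_u$ be the densities of its two sides. The node is reached with probability $P(u)=\alpha_u\beta_u$, and the two inputs are conditionally independent there.

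For $w\ne0$, define
$$
p_u(w)=P(w\in L_\psi\mid u),\qquad q_u(w)=P(w\in L\mid u).
$$
At a leaf, also define $a_u(w)=E[\hat\psi(w)\mid u]$ and $b_u(w)=E[\hat\phi(w)\mid u]$. Then $|a_u|\le p_u$ and $|b_u|\le q_u$. Since Bob's answer at a leaf depends only on $L$, equation (1) gives
$$
F=\sum_{u\text{ leaf}}P(u)\sum_{w\ne0}a_u(w)b_u(w).\tag{15}
$$

The leaves with $P(u)<2^{-m-2n}$ have total probability at most $d^{-2}$. The inner sum in (15) is at most $d$, so they contribute at most $1/d$. Every other leaf satisfies
$$
\alpha_u\ge2^{-g},\qquad\beta_u\ge2^{-h}\tag{16}
$$
for some integers $0\le g\le m+2n$ and $h=m+2n+1-g$. Indeed, we can take $g=\lceil\log(1/\alpha_u)\rceil$.

Fix such a pair $(g,h)$, and call a node *admissible* if it satisfies (16). Ancestors of admissible nodes are admissible. At an admissible node, $\psi$ has deficiency at most $g$, and any element of $\mathcal S_L$ selected as a function of $L$ has deficiency at most $h+n$. Lemma 4 therefore applies to the two players with
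$$
K=\kappa(g),\qquad K'=\kappa(h+n).
$$
Call $w$ *light at* $u$ if $p_u(w)\le2K/d$ and $q_u(w)\le2K'/d$, and *heavy* otherwise.

First, consider the light vectors at an admissible leaf. Lemma 4(i) and Cauchy–Schwarz give
$$
\sum_{w\text{ light at }u}|a_u(w)b_u(w)|\le\Bigl(\frac{2K^2}{d}\Bigr)^{1/2}\Bigl(\frac{2K'^2}{d}\Bigr)^{1/2}=\frac{2KK'}d.\tag{17}
$$

Next, consider the heavy vectors. For fixed $w$, let $\mathcal F_w$ be the set of admissible nodes at which $w$ is heavy but is light at every proper ancestor. Every admissible leaf at which $w$ is heavy is equal to, or descends from, exactly one member of $\mathcal F_w$. Observe that
$$
P(u)p_u(w)q_u(w)=P(u\text{ is reached and }w\in L_\psi\cap L).
$$
These events are disjoint for different leaves. Hence
$$
\sum_{\substack{u\text{ admissible leaf}\\w\text{ heavy at }u}}P(u)|a_u(w)b_u(w)|\le\sum_{v\in\mathcal F_w}P(v)p_v(w)q_v(w).\tag{18}
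$$

At the root, both probabilities equal $1/(d+1)$, so every vector is light. Along an edge of the tree, only one side of the rectangle changes. Thus, when $v\in\mathcal F_w$, one of $p_v(w)$ and $q_v(w)$ exceeds its threshold and the other does not. By Lemma 4(ii), every admissible $v$ satisfies
$$
\sum_{w:\,v\in\mathcal F_w}p_v(w)q_v(w)\le2K\cdot\frac{2K'}d+\frac{2K}d\cdot2K'=\frac{8KK'}d.
$$
The sum of $P(v)$ over all nonroot nodes is at most $m$. Summing (18) over $w$ therefore bounds the heavy contribution by $8mKK'/d$.

Together with (17), this bounds the absolute contribution of the admissible leaves by $(8m+2)KK'/d$. Since $g+h+n=M$,
$$
KK'=2\cdot2^{\sqrt{2g}+\sqrt{2(h+n)}}\le2\cdot2^{2\sqrt M}.
$$
Finally, we sum over the $m+2n+1$ choices of $g$ to obtain
$$
F\le\frac{1+2(m+2n+1)(8m+2)2^{2\sqrt M}}d\le17M^2\,2^{-n+2\sqrt M}.\qquad\square
$$
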